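\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{const}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{case}{Case}
\newtheorem{casee}{Case}

\newcommand{\cp}{\mathbin{\square}}

\title{Optimal Constructions for Bootstrap Percolation\\ in Tori and Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In $r$-neighbour bootstrap percolation, an infection passes to every vertex that has $r$ or more infected neighbours. Let $m(G;r)$ be the least number of vertices that suffice to infect a graph $G$. Przykucki and Shelton asked for the value of $m(C_n^d;d)$ for $d\geq3$, where $C_n^d$ is the $d$-dimensional torus. We answer their question for all $n$ in dimensions three and four: $m(C_n^3;3)=(n-1)^2+1$ for $n\geq4$, $m(C_3^3;3)=6$, and $m(C_n^4;4)=n^3-3n^2+6n-5$ for $n\geq3$. We also determine $m(G;3)$ exactly for every torus and every grid $G$, of any dimension $d\geq3$, whose side lengths exceed an absolute constant. This extends a theorem of Dukes, Noel and Romer on three-dimensional grids. The constructions adapt the meta bootstrap process that Noel introduced for hypercubes.
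\end{abstract}

\section{Introduction}

Fix a graph $G$ and a positive integer $r$. In the \emph{$r$-neighbour bootstrap process}, the vertices of a set $A_0$ are declared infected, and the infection then passes irreversibly to each vertex with $r$ or more infected neighbours. After $t$ rounds, the infected set is
\[A_t:=A_{t-1}\cup\{v\in V(G): |N_G(v)\cap A_{t-1}|\geq r\}.\]
If every vertex belongs to some $A_t$, then $A_0$ is said to \emph{$r$-percolate}.

Much of the literature concerns a random set $A_0$ in a grid or torus; see~\cite{AL,Holroyd,BBDM}. We are interested instead in the size $m(G;r)$ of a smallest $r$-percolating set. Let $P_a$ and $C_a$ be the path and the cycle on the vertices $0,1,\dots,a-1$. A \emph{grid} is a Cartesian product of paths, and a \emph{torus} is a Cartesian product of cycles. A classical result of the area~\cite{BP,Winkler,PS} is that
\[m(P_n^d;d)=n^{d-1}.\]
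Przykucki and Shelton~\cite[Question~2]{PS} asked for the corresponding value $m(C_n^d;d)$ when $d\geq3$. On the torus, this is the majority rule: a vertex is infected once half of its neighbours are.

A natural candidate for the answer comes from linear algebra. Let $G=G_1\cp\cdots\cp G_d$, where each factor is a path or a cycle. Put $\ell_i:=a-1$ if $G_i=P_a$ and $\ell_i:=a-2$ if $G_i=C_a$. In both cases $\{0,\dots,\ell_i\}$ induces a path. We call the remaining vertex $\ell_i+1$ of a cycle its \emph{seam}. Give the vertex $0$ of $G_i$ weight $0$, the seam weight $2$, and all other vertices weight $1$. Let $\delta(v)$ be the total weight of the coordinates of $v\in V(G)$, and define
\[w_r(G):=\sum_{v\in V(G)}\max\{r-\delta(v),0\}.\]
For example, if exactly $c$ of the factors are cycles, then
\begin{equation}\label{eq:w3}
w_3(G)=\sum_{i<j}\ell_i\ell_j+2\sum_i\ell_i+c+3.
\end{equation}
The following bound was proved for grids in~\cite{MN}, and extended to cycle factors in~\cite{HHQ}, where it is expressed by a recurrence.

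\begin{thm}[Morrison and Noel~\cite{MN}; Hambardzumyan, Hatami and Qian~\cite{HHQ}]\label{th:lower}
If $G$ is a product of paths and cycles, then $m(G;r)\geq w_r(G)/r$.
\end{thm}

Our first result answers the question of Przykucki and Shelton completely for $d=3$ and $d=4$. The lower bound is attained in every case except $C_3^3$. The question remains open for $d\geq5$.

\begin{thm}\label{th:main}
We have $m(C_3^3;3)=6$ and
\begin{align*}
m(C_n^3;3)&=(n-1)^2+1&&\text{for all }n\geq4,\\
m(C_n^4;4)&=n^3-3n^2+6n-5&&\text{for all }n\geq3.
\end{align*}
\end{thm}

Our second result solves the $3$-neighbour problem for all large tori and grids in every dimension $d\geq3$. There is no condition on the residues or ratios of the side lengths, and the required length does not depend on $d$. We have made no effort to minimize it.

\begin{thm}\label{th:all}
Let $d\geq3$ and let $G$ be a $d$-dimensional torus or grid in which every factor has at least $230$ vertices. Then
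\[m(G;3)=\left\lceil\frac{w_3(G)}{3}\right\rceil,\]
where $w_3(G)$ is given by \eqref{eq:w3}. For three-dimensional tori, $230$ can be replaced by $20$.
\end{thm}

Our starting point is the method of Noel~\cite{Noel}, which builds on~\cite[Section~5]{MN}. He divides a hypercube into subcubes, and places nested percolating sets for smaller thresholds in a few of them. The subcubes then help each other in two ways. A fully infected subcube lowers the threshold in the adjacent ones, which allows them to fill up (\emph{completion}). Partially infected subcubes can together copy their common pattern into a neighbour at no cost (\emph{promotion}). We use both mechanisms in products of long paths and cycles. The main new difficulty is that the lower bound leaves very few vertices to spend on the seams. We therefore leave parts of the grid deliberately uninfected, so that the vertices placed on the seams can do two jobs at once.

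Subsection~\ref{sec:prior} reviews the earlier upper bounds. Section~\ref{sec:strategy} contains the general lemmas. The constructions occupy Sections~\ref{sec:seed3},~\ref{sec:four} and~\ref{sec:meta}, and the theorems are deduced from them in Section~\ref{sec:proofs}.

\subsection{Prior Constructions}\label{sec:prior}

For fixed $2\leq r\leq d$, Jeger and Zehmakan~\cite{JZ} constructed percolating sets showing that
\[m(C_n^d;r)=\frac1r\binom{d}{r-1}n^{r-1}+O(n^{r-2}).\]
Exact results for $r=3$ were known for hypercubes~\cite{MN}, in two dimensions~\cite{PZ,BBLN,DNR}, and for three-dimensional grids. We need the last of these. Write $(a,b,c)$ for the box $P_a\cp P_b\cp P_c$, and let
\[\sigma(a,b,c):=ab+ac+bc=w_3(P_a\cp P_b\cp P_c).\]

\begin{thm}[Dukes, Noel and Romer~\cite{DNR}; Dolphin and Dukes~\cite{DD}]\label{th:boxes}
The box $(a,b,c)$ has a $3$-percolating set of size $\lceil\sigma(a,b,c)/3\rceil$ in each of the following cases:
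\begin{enumerate}[(a)]
\item $a,b,c\geq7$;
\item $a,b,c\geq4$ and $\sigma(a,b,c)$ is divisible by $3$;
\item $(a,b,c)=(2,3,6)$.
\end{enumerate}
\end{thm}

This was proved in~\cite{DNR} with $11$ and $5$ in place of $7$ and $4$, and sharpened in~\cite{DD}. A box is \emph{perfect} if it has a $3$-percolating set of size exactly $\sigma/3$. By (b), a box with sides at least $4$ is perfect if two of its sides are multiples of $3$, or if all three are congruent modulo $3$.

The previous approach to the torus was to infect a grid inside it first.

\begin{const}\label{const:old}
Infect the subgraph $P_{n-1}^d$ of $C_n^d$ using $(n-1)^{d-1}$ vertices. Each vertex with one seam coordinate now has two infected neighbours. Finish by adding a $(d-2)$-percolating set to each of the $d$ layers formed by these vertices.
\end{const}

This gives the bound $m(C_n^3;3)\leq(n-1)^2+3$ of~\cite{PS}. Two of the three extra vertices can be replaced by a single one, and Romer~\cite{Romer} obtained upper and lower bounds for large three-dimensional tori that differ by one. For $d=4$, Construction~\ref{const:old} exceeds the true value by about $3n$. When $n=4$ the torus is a hypercube. The value $m(C_4^3;3)=10$ appears in~\cite{MN}, and sets witnessing $m(C_4^4;4)=35$ were found by machine search in~\cite{BW,Noel}.

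\section{General Strategy}\label{sec:strategy}

We use two standard observations throughout. A \emph{box} in a grid is a product of intervals.
\begin{enumerate}[(O1)]
\item\label{o:merge} Under the $2$-neighbour process in a grid, two boxes at distance at most two infect the smallest box containing both; see, e.g.,~\cite{BB}.
\item\label{o:connected} Suppose that every vertex of a connected set $U$ has two infected neighbours outside $U$. Under the $3$-neighbour process, all of $U$ becomes infected as soon as one vertex of $U$ does.
\end{enumerate}

The next lemma is our version of the meta bootstrap lemma of~\cite{Noel}. There, promotion requires three neighbouring copies of a pattern. We use connected patterns through a common vertex, for which two copies are enough. A pattern can also be supplied in several parts.

\begin{lem}\label{lem:meta}
Let $F$ and $H$ be connected graphs, $f_0\in V(F)$ and $h_0\in V(H)$. Suppose that
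\begin{enumerate}[(a)]
\item $S_1,\dots,S_q\subseteq V(F)$ are connected sets containing $f_0$ whose union $2$-percolates in $F$, and
\item each of $R_1,\dots,R_q\subseteq V(H)$ $2$-percolates in $H$.
\end{enumerate}
Then the set
\[\bigl(V(F)\times\{h_0\}\bigr)\cup\bigl(\{f_0\}\times V(H)\bigr)\cup\bigcup_{j=1}^q(S_j\times R_j)\]
$3$-percolates in $F\cp H$.
\end{lem}

\begin{proof}
We first apply promotion. If $S_j\times\{h'\}$ is infected for two neighbours $h'$ of $h$, then $S_j\times\{h\}$ becomes infected by~\ref{o:connected}, since it contains $(f_0,h)$. By (b), this infects $S_j\times V(H)$ for every $j$.

We then apply completion. If $V(F)\times\{h'\}$ is infected for one neighbour $h'$ of $h$, then $V(F)\times\{h\}$ becomes infected by (a). Starting from $h_0$, this reaches every vertex of $H$.
\end{proof}

Next we need a flexible version of the classical percolating set in $P_k^d$. The orientation below, and the use of a sum of squares to analyze it, come from~\cite{PS}. What we add is the freedom to reverse certain lines. A \emph{line} always means an axis-parallel line, and $e_i$ is the $i$th unit vector.

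Let $k\geq2$ and $c$ be integers, and let $\Lambda$ be the set of $x\in\{0,\dots,k\}^d$ with $\sum_ix_i\equiv c\pmod k$. A line of $\{0,\dots,k\}^d$ meets $\Lambda$ either in a single interior vertex or in its two ends. In the second case, call the line \emph{tied}.

\begin{lem}\label{lem:cyclic}
Orient each untied line away from its vertex in $\Lambda$, and each tied line from one end to the other. Suppose that, in every direction with at most one exception, all tied lines are oriented the same way. Then every directed cycle meets $\Lambda$.
\end{lem}

\begin{proof}
For $x\notin\Lambda$, let $t(x)\in\{1,\dots,k-1\}$ be congruent to $\sum_ix_i-c$, and put $\phi(x):=\sum_ix_i^2-t(x)^2$. If neither $x$ nor $x+e_i$ is in $\Lambda$, then $t(x+e_i)=t(x)+1$, and so
\[\phi(x+e_i)-\phi(x)=2(x_i-t(x)).\]
The line containing this edge meets $\Lambda$ where the $i$th coordinate is congruent to $x_i-t(x)$. Thus the edge points to $x+e_i$ if $x_i>t(x)$, it points to $x$ if $x_i<t(x)$, and the line is tied if $x_i=t(x)$.

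Hence, outside $\Lambda$, the function $\phi$ increases strictly along the arcs of untied lines and is constant along tied lines. A directed cycle avoiding $\Lambda$ can therefore use only tied lines. All coordinates but one are then monotone, and so constant, along the cycle. But a line contains no cycle.
\end{proof}

Call $A\subseteq\{0,\dots,k-1\}^d$ a \emph{good Latin set} if it meets each line exactly once, and orienting each line away from $A$ creates no directed cycle. Every vertex outside such a set has one in-neighbour in each direction, so $A$ is a $d$-percolating set of size $k^{d-1}$. By Lemma~\ref{lem:cyclic}, with all tied lines oriented upwards, each \emph{cyclic set} $\{x:\sum_ix_i\equiv c\pmod k\}$ is a good Latin set. In particular, the box $(k,k,k)$ is perfect.

We refer to the twelve lines along the edges of a three-dimensional box as its \emph{ridges}. The case $M=\emptyset$ of the following lemma is the recursive construction of~\cite{DNR}.

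\begin{lem}\label{lem:glue}
Split each side of a three-dimensional box $B$ into $k\geq2$ intervals, of which the first and last have at least two elements. Index the resulting blocks by $\{0,\dots,k-1\}^3$. Let $M$ be a union of ridges of $B$. If the blocks whose indices sum to $0$ modulo $k$ are infected outside $M$, then the $3$-neighbour process infects $B\setminus M$.
\end{lem}

\begin{proof}
Since cyclic sets are good, we can order the remaining blocks so that each one, say $D$, is adjacent in every direction $j$ to a given or earlier block $D_j$. For $v\in D\setminus M$, let $v^j$ be the neighbour of $v$ one step closer to $D_j$. It is not on a ridge of $M$ in direction $j$, because $v$ is not. It is not on a ridge in any other direction, because its $j$th coordinate is not extreme. So the vertices of $D\setminus M$ are infected by their neighbours $v^1,v^2,v^3$, in order of distance from the corner of $D$ next to $D_1,D_2$ and $D_3$.
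\end{proof}

\section{3-Neighbour Seed Constructions}\label{sec:seed3}

This section supplies sets that infect all of a box except for a few ridges. The first lemma explains why they are useful: the three vertices needed for three seams can also infect six ridges.

\begin{lem}\label{lem:close}
Let $H$ be a product of three cycles with $\ell_1,\ell_2,\ell_3\geq2$, and let $B:=\prod_i\{0,\dots,\ell_i\}$. Let $M$ be the union of the six ridges through two antipodal corners of $B$. Then $B\setminus M$, together with three further vertices, $3$-percolates in $H$.
\end{lem}

\begin{proof}
By symmetry, let the corners be $(0,0,0)$ and $(\ell_1,\ell_2,\ell_3)$. Add the vertices
\[(\ell_1+1,\ell_2,0),\qquad(0,\ell_2+1,\ell_3),\qquad(\ell_1,0,\ell_3+1).\]
Each of the other six corners of $B$ is adjacent to one of these, and each ridge in $M$ ends at one of those six corners. Apart from the two antipodal corners, every vertex of $M$ has two neighbours in $B\setminus M$. So the ridges fill up by~\ref{o:connected}, followed by the two corners.

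For each $i$, the vertices whose only seam coordinate is the $i$th form a connected set containing an added vertex, and so they are infected by~\ref{o:connected}. Finally, a vertex with two or more seam coordinates has at least four neighbours with fewer.
\end{proof}

Leaving these six ridges uninfected saves two vertices.

\begin{lem}\label{lem:corner}
Let $A$ be a good Latin set in $\{0,\dots,k-1\}^3$, where $k\geq3$. Let $O\subseteq A$ be a set of corners, and let $M$ be the union of the ridges through them. Then $A\setminus O$ infects every vertex outside $M$ under the $3$-neighbour process.
\end{lem}

\begin{proof}
It suffices to show that no arc of the orientation leaves $M$. All neighbours of $O$ lie in $M$. A vertex of $M\setminus O$ is not in $A$, and it is an end of both lines perpendicular to its ridge. So its edges on these lines point towards it.
\end{proof}

For $k>3$, no cyclic set contains two antipodal corners. Exchanging two layers repairs this.

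\begin{lem}\label{lem:swap}
For every $k\geq3$, some good Latin set in $\{0,\dots,k-1\}^3$ contains two antipodal corners.
\end{lem}

\begin{proof}
Let $\pi$ be the transposition of $0$ and $1$, let $s(x,y,z):=x+y+\pi(z)+1$, and let $A$ be the set on which $s\equiv0\pmod k$. It meets each line once, and it contains $(k-1,k-1,0)$ and $(0,0,k-1)$.

A directed cycle must avoid $A$, so consider only edges with no end in $A$. All such edges between the layers $z=0$ and $z=1$ point downwards, so none is on a directed cycle. In the region $z\geq1$, the value $\lfloor s/k\rfloor$ changes only along edges from $z=1$ to $z=2$ on which $s$ jumps over a multiple of $k$. These are exactly the edges between those two layers whose line meets $A$ at $z=0$; that is, they are the ones that point upwards. So $\lfloor s/k\rfloor$ never decreases along an arc, and a directed cycle uses no upward edge between the two layers. It therefore uses no edge between them at all.

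Thus a directed cycle lies in $z=0$, in $z=1$ or in $z\geq2$. On these three parts, the orientation agrees with that of the cyclic set $x+y+z\equiv-1$ on $z=1$, $z=0$ and $z\geq2$, respectively. Hence there is no directed cycle.
\end{proof}

When the number of cycles is not a multiple of three, we also need boxes that lack a single ridge.

\begin{lem}\label{lem:ridge}
Let $a\geq11$ with $a\equiv2\pmod3$, and choose a ridge with $15$ vertices in the box $(a,11,15)$. There is a set of $(\sigma(a,11,15)-1)/3$ vertices that infects everything outside this ridge under the $3$-neighbour process.
\end{lem}

\begin{proof}
Say that $(x,y,z)$ is \emph{nearly perfect} if $(\sigma(x,y,z)-1)/3$ vertices can infect everything outside one ridge in the third direction. By symmetry, it does not matter which. Deleting such a ridge from $(2,2,3)$ leaves a copy of $P_3\cp P_3$, which is infected by its four corners and its centre. As $\sigma(2,2,3)=16$, this box is nearly perfect.

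Suppose that $(x,y,z)$ is nearly perfect and that $(x,y',z')$, $(x',y,z')$ and $(x',y',z)$ are perfect, all sides being at least two. The four values of $\sigma$ sum to $\sigma(x+x',y+y',z+z')$. So Lemma~\ref{lem:glue} with $k=2$ shows that $(x+x',y+y',z+z')$ is nearly perfect. Taking $(x',y',z')=(3,3,6)$ turns $(2,2,3)$ into $(5,5,9)$. Taking $(x',y',z')=(a-5,6,6)$ then gives $(a,11,15)$. The perfect boxes required are the cube $(3,3,3)$ and boxes covered by Theorem~\ref{th:boxes}.
\end{proof}

\section{4-Neighbour Constructions}\label{sec:four}

In this section we prove the upper bound for the four-dimensional torus. We remove some vertices of a cyclic set and replace each by two vertices on the seams. The removed vertices are later recovered by promotion, and their replacements infect the seams.

\begin{lem}\label{lem:four}
For every $k\geq2$, the torus $C_{k+1}^4$ has a $4$-percolating set of size $k^3+3k-1$.
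\end{lem}

\begin{proof}
The seam of $C_{k+1}$ is $k$. Put $I:=\{1,\dots,k-1\}$, $J:=\{0,\dots,k-1\}$ and $Q:=J^4$. Begin with the $k^3$ vertices of $Q$ whose coordinates sum to $0$ modulo $k$. To \emph{split} a vertex $v$ whose zero coordinates are $v_i$ and $v_j$ is to replace it by its two neighbours $v+ke_i$ and $v+ke_j$. Split the vertices
\begin{align*}
&(0,0,p,k-p)\quad\text{and}\quad(p,k-p,0,0)&&\text{for all }p\in I,\\
&(0,p,0,k-p)\quad\text{and}\quad(k-p,0,p,0)&&\text{for all odd }p\in I.
\end{align*}
Then add $u:=(0,k,k,0)$. If $k$ is odd, add $u':=(k,k-1,k-1,k)$. If $k$ is even, add $u':=(k,0,0,k)$ and delete the origin. Call the resulting set $A$. There were $2(k-1)+2\lfloor k/2\rfloor$ splits, so $|A|=k^3+3k-1$ in both cases.

The set $A$ is invariant under reversing the order of the coordinates. For even $k$, it is also invariant under $(v_1,v_2,v_3,v_4)\mapsto(v_3,v_4,v_1,v_2)$.

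We first show, in three steps, that every vertex of $Q$ with at most two zero coordinates becomes infected.

\emph{No zero coordinate.} Apply Lemma~\ref{lem:cyclic} with $d=4$, $c=0$ and all tied lines oriented upwards. A vertex of $I^4\setminus A$ has four in-neighbours. Each is either in $I^4$ or is the lower end of a tied line through $I^4$. Such an end has exactly one zero coordinate, so it is in $A$. Thus $I^4$ becomes infected.

\emph{One zero coordinate.} Fix $i$ and consider the vertices with $v_i=0$ and the other coordinates in $I$. Each has an infected neighbour in $I^4$. A tied line through this set, in a direction $j\neq i$, has its lower end in $A$ if that end was not split, and its upper end in $A$ if it was. Orient the line away from its end in $A$. All of these lower ends were split if $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and none were if $\{i,j\}$ is $\{1,4\}$ or $\{2,3\}$. So there is at most one exceptional direction, and Lemma~\ref{lem:cyclic} with $d=3$ supplies the other three neighbours, as in the first step.

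\emph{Two zero coordinates.} Fix $i\neq j$ and consider the square with $v_i=v_j=0$ and the other coordinates in $I$. Each of its vertices $v$ has the infected neighbours $v+e_i$ and $v+e_j$. A split vertex has two more in $A$, so it becomes infected. The whole diagonal $\{(p,k-p):p\in I\}$ of the square is now infected, and the square fills up by~\ref{o:merge}.

Let $L_i$ be the set of vertices whose only seam coordinate is the $i$th. We identify $L_i$ with $J^3$ by omitting that coordinate. It is enough to infect $Q,L_1,\dots,L_4$, since a vertex with two or more seam coordinates has at least four neighbours with fewer. Each vertex of $L_i$ has two neighbours in $Q$. Wherever these are infected, we may use~\ref{o:merge} within $L_i$.

\begin{case}
$k$ is odd.
\end{case}

Each vertex of $Q$ with exactly three zeros has three infected neighbours, and the origin is in $A$. So the infection runs along the four axes and fills $Q$.

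In $L_1$, the vertices $(0,p,k-p)$ infect $\{0\}\times I\times I$. The vertices $(p,0,k-p)$ for $p=1,3,\dots,k-2$ extend this to $\{0,\dots,k-2\}\times J\times I$. The neighbours of $u'$ in $L_1$ are $(k-1,k-1,k-1)$ and $(k-1,k-1,0)$. The first is adjacent to the infected box, so it is infected and the box grows to $J\times J\times I$. The second is adjacent to the new box, and so $L_1$ fills up.

In $L_3$, the vertices $(p,k-p,0)$ infect $I\times I\times\{0\}$. The neighbours of $u$ in $L_3$ are $(0,k-1,0)$ and $(0,0,0)$. They are infected in this order, and extend the box to $J\times I\times\{0\}$ and then to $J\times J\times\{0\}$. The vertices $(0,p,k-p)$ with $p$ odd have last coordinates $2,4,\dots,k-1$, so $L_3$ fills up. Reversing the coordinates gives $L_4$ and $L_2$.

\begin{case}
$k$ is even.
\end{case}

So far, we may use~\ref{o:merge} within any box of $L_1$ whose vertices have at most one zero coordinate. As before, $\{0\}\times I\times I$ becomes infected. The vertex $(1,1,k-1)$ is adjacent to this box and to $(1,0,k-1)\in A$, so $\{0,1\}\times I\times I$ becomes infected. Then $\{1\}\times I\times I$ and the vertices $(p,0,k-p)$ for $p=1,3,\dots,k-1$ infect $I\times J\times I$.

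Now return to four coordinates. For $p\in I$, the vertex $(k,0,0,p)$ has the infected neighbours
\[(k-1,0,0,p),\qquad(k,1,0,p),\qquad(k,0,1,p).\]
Starting next to $u'$, these vertices are infected for $p=k-1,\dots,1$ in turn. Each $(0,0,0,p)$ thereby gains a fourth infected neighbour. The symmetries of $A$ are transitive on the four directions, so all four axes of $Q$ become infected, and then so does the origin.

Finally, $(k,0,0,0)$ is adjacent to two vertices of $Q$, to $(k,0,0,1)$ and to $u'$. It is therefore infected, and together with $J\times J\times I$ it fills $L_1$. The other three sets $L_i$ follow by symmetry.
\end{proof}

\section{3-Neighbour Meta Constructions}\label{sec:meta}

We now use Lemma~\ref{lem:meta} to enlarge three factors of a product without waste. In this section, congruences are modulo $3$.

Let $F$ be a product of paths and cycles, possibly a single vertex, and let $N$ be the sum of its parameters $\ell_i$. A \emph{staircase} in $F$ is a path from the origin to $(\ell_i)_i$ in which each step raises one coordinate by one. It has $N$ edges. It $2$-percolates in $F$: the box $\prod_i\{0,\dots,\ell_i\}$ fills up by~\ref{o:merge}, and every other vertex has two neighbours with fewer seam coordinates.

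\begin{const}\label{const:shell}
Let $S$ be a staircase in $F$ and let $N=\alpha+\beta$. Choose a vertex $f_0$ that divides $S$ into subpaths $S_\alpha$ and $S_\beta$ with $\alpha$ and $\beta$ edges, where $S_\alpha$ contains the origin.

Let $B=X\times Y\times Z$ be a box. Split $X$ into consecutive non-empty intervals $X_-,X_0,X_+$ of sizes $x_-,x_0,x_+$, with $x_\pm\geq2$, and do likewise for $Y$ and $Z$. Put $B_0:=X_0\times Y_0\times Z_0$. We define eight \emph{pieces} in $F\cp B$. The two \emph{corner pieces} are
\[\{f_0\}\times X_-\times Y_-\times Z_-\qquad\text{and}\qquad\{f_0\}\times X_+\times Y_+\times Z_+.\]
The six \emph{bent pieces} are copies of the boxes
\[\begin{array}{lll}
(x_0+\alpha,\,y_+,\,z_-),\quad&(x_-,\,y_0+\alpha,\,z_+),\quad&(x_+,\,y_-,\,z_0+\alpha),\\[2pt]
(x_0+\beta,\,y_-,\,z_+),&(x_+,\,y_0+\beta,\,z_-),&(x_-,\,y_+,\,z_0+\beta).
\end{array}\]
To define the first, let $x^*$ be an end of $X_0$. Then $(\{f_0\}\times X_0)\cup(S_\alpha\times\{x^*\})$ is a path on $x_0+\alpha$ vertices, and we take its product with $Y_+\times Z_-$. The other five are defined in the same way, with the intervals and the subpath indicated by their side lengths.
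\end{const}

\begin{lem}\label{lem:shell}
In Construction~\ref{const:shell},
\begin{enumerate}[(a)]
\item the values of $\sigma$ on the eight pieces sum to $w_3(F\cp B)-w_3(F\cp B_0)$, and
\item the union of $F\cp B_0$ and the eight pieces $3$-percolates in $F\cp B$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x:=x_-+x_+$, and define $y$ and $z$ similarly. Expanding the sum and using \eqref{eq:w3}, we find that both quantities in (a) equal
\[xy+xz+yz+x(y_0+z_0+N)+y(x_0+z_0+N)+z(x_0+y_0+N).\]

For (b), the union contains nine of the $27$ blocks of $\{f_0\}\times B$. These are the blocks required by Lemma~\ref{lem:glue} with $k=3$, so $\{f_0\}\times B$ becomes infected.

The first bent piece contains the product of $S_\alpha$ with the rectangle $\{x^*\}\times Y_+\times Z_-$, which is at distance two from $B_0$. Let $R_\alpha$ be the union of $B_0$ and the three rectangles arising in this way from the first row of bent pieces. Each of the six outer intervals is a side of one of these rectangles, so $R_\alpha$ $2$-percolates in $B$ by~\ref{o:merge}. The second row gives a set $R_\beta$ with the same property. The sets $S_\alpha\times R_\alpha$ and $S_\beta\times R_\beta$ are infected, and so Lemma~\ref{lem:meta} applies with any $h_0\in B_0$.
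\end{proof}

Call a product $G$ of paths and cycles \emph{optimal} if $m(G;3)=\lceil w_3(G)/3\rceil$. Say that $G$ \emph{reduces to} $G'$ if $w_3(G)\equiv w_3(G')$ and
\[m(G;3)\leq m(G';3)+\frac{w_3(G)-w_3(G')}{3}.\]
If $G$ reduces to an optimal product, then $G$ is optimal by Theorem~\ref{th:lower}. By Lemma~\ref{lem:shell}, $F\cp B$ reduces to $F\cp B_0$ whenever all eight pieces are perfect. Whether this can be arranged depends on the residues
\[\lambda_i:=2+\sum_{j\neq i}\ell_j\pmod 3.\]

\begin{lem}\label{lem:moves}
Let $G$ be a product of $d\geq4$ paths and cycles whose parameters $\ell_1,\dots,\ell_d$ are all at least $12$. Let $i,j,k$ be distinct directions whose factors are paths.
\begin{enumerate}[(i)]
\item\label{m:one} If $\lambda_k\equiv0$ and $10\leq s\leq\ell_k$, then $G$ reduces to the product obtained by lowering $(\ell_i,\ell_j,\ell_k)$ by $(12,12,s)$. This subtracts $s$ from $\lambda_h$ for every $h\neq k$.
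\item\label{m:two} If $\lambda_j\equiv\lambda_k\equiv\lambda\not\equiv0$, and $s\in\{10,11\}$ satisfies $s\equiv-\lambda$, then $G$ reduces to the product obtained by lowering $(\ell_i,\ell_j,\ell_k)$ by $(12,s,s)$. This changes $\lambda_j$ and $\lambda_k$ to $-\lambda$, and subtracts $\lambda$ from $\lambda_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The effects on the residues follow from their definition. Apply Construction~\ref{const:shell}, where $X,Y,Z$ are the factors in directions $i,j,k$ and $F$ is the product of the others. Let $z_+:=s-6$, let $y_-:=s-6$ in case~\ref{m:two}, and let every other outer interval have size $6$. Choose $\alpha\in\{3,4,5\}$ with $y_0+\alpha\equiv0$. Then $\beta\geq7$, so all sides of all pieces are at least $4$. Moreover,
\[x_0+\beta\equiv x_0+y_0+N,\]
which is the value of $\lambda_k$ in the smaller product.

In case~\ref{m:one}, this gives $x_0+\beta\equiv0$, and every piece has two sides divisible by $3$. In case~\ref{m:two}, it gives $x_0+\beta\equiv-\lambda\equiv s$, so the three sides of $(x_0+\beta,y_-,z_+)$ are congruent. Also, $\lambda_j\equiv\lambda_k$ implies $y_0\equiv z_0$, so $z_0+\alpha\equiv0$ and every other piece has two sides divisible by $3$. In both cases all pieces are perfect.
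\end{proof}

The last two lemmas of this section replace cycles by paths.

\begin{lem}\label{lem:three}
Let $G=F\cp H$, where $F$ is a product of paths and cycles, possibly a single vertex, and $H$ is a product of three cycles with parameters $\ell_1,\ell_2,\ell_3\geq15$. Then $G$ reduces to $F\cp B_0$, where $B_0$ is the product of three paths with parameters $\ell_1-12,\ell_2-12,\ell_3-12$.
\end{lem}

\begin{proof}
Apply Construction~\ref{const:shell} to $B:=\prod_{i=1}^3\{0,\dots,\ell_i\}$, with $\alpha=0$ and all outer intervals of size $6$. Take smallest $3$-percolating sets in $F\cp B_0$ and in the bent pieces, which are perfect. In each corner piece, take a cyclic set containing the corresponding corner of $B$, and delete that corner.

By Lemmas~\ref{lem:corner} and~\ref{lem:glue}, all of $\{f_0\}\times B$ becomes infected, except perhaps the six ridges through the two deleted corners. By Lemma~\ref{lem:close}, three more vertices infect $\{f_0\}\times V(H)$. The sets $R_\alpha$ and $R_\beta$ from the proof of Lemma~\ref{lem:shell} $2$-percolate in $B$, and hence in $H$. So $G$ becomes infected by Lemma~\ref{lem:meta}.

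Outside $F\cp B_0$ we used $\frac13(w_3(F\cp B)-w_3(F\cp B_0))-2+3$ vertices. This is the required number, since $w_3(G)=w_3(F\cp B)+3$.
\end{proof}

\begin{lem}\label{lem:last}
Let $G$ be a product of $c\in\{1,2\}$ cycles and at least three paths, all with parameter at least $22$. Let $G^\circ\subseteq G$ be the grid with the same parameters.
\begin{enumerate}[(a)]
\item We have $m(G;3)\leq m(G^\circ;3)+1$.
\item Let $i,j,k$ be distinct path directions of $G$. Suppose that $t\in\{1,2\}$, $c+t\leq3$ and $\lambda_k\equiv-t$. Let $G'$ be the grid obtained from $G^\circ$ by lowering $(\ell_i,\ell_j,\ell_k)$ by $(21,21,17)$. Then $w_3(G^\circ)-w_3(G')\equiv t$ and
\[m(G;3)\leq m(G';3)+\frac{w_3(G^\circ)-w_3(G')-t}{3}+1.\]
\end{enumerate}
\end{lem}

\begin{proof}
In both parts, the extra vertex is a vertex $u$ that lies on the seam of every cycle. For a cycle direction $h$, let $L_h$ be the set of vertices whose only seam coordinate is the $h$th. Once $G^\circ$ is infected, so is each $L_h$ by~\ref{o:connected}, since it contains $u$ or a neighbour of $u$. Any remaining vertex then has four infected neighbours. This proves (a). It also shows that, in (b), we need only infect $G^\circ$.

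Fix a cycle direction $h$. Write $G^\circ=F\cp B$, where $X,Y,Z$ are the factors in directions $i,j,k$. Apply Construction~\ref{const:shell} with a staircase whose first and last steps are in direction $h$. Let $x_-=y_-=15$ and $z_+=11$, and let the other outer intervals have size $6$, so that $G'=F\cp B_0$. Choose $\beta\in\{10,11,12\}$ with $x_0+\beta\equiv2$. Then $\alpha\geq10$. Since $x_0+y_0+N\equiv-t$, we have $y_0+\alpha\equiv0$ if $t=1$ and $y_0+\alpha\equiv2$ if $t=2$.

Apply Lemma~\ref{lem:ridge} to the piece $(x_0+\beta,15,11)$, omitting the ridge at the last vertex of $S$ and the top of $Z$. If $t=2$, apply it also to $(15,y_0+\alpha,11)$, omitting the ridge at the first vertex of $S$ and the top of $Z$. All other pieces are perfect. Take smallest percolating sets in them and in $G'$. Lemma~\ref{lem:shell}(a) gives the stated congruence and the stated number of vertices. Define
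\[U^+:=\{v\in V(G^\circ):v_h=\ell_h,\ v_k=\ell_k\},\qquad U^-:=\{v\in V(G^\circ):v_h=0,\ v_k=\ell_k\}.\]

The omitted ridges avoid $\{f_0\}\times B$, so this set becomes infected as in Lemma~\ref{lem:shell}. We now apply Lemma~\ref{lem:meta} twice. First, delete the top layer of $B$ in direction $k$. What remains of $R_\alpha$ and of $R_\beta$ still $2$-percolates, so every vertex of $G^\circ$ with $v_k<\ell_k$ becomes infected. Second, delete from $F$ the layer $v_h=\ell_h$, and also the layer $v_h=0$ if $t=2$. What remains of $S$ is a staircase of the smaller grid, so the product of that grid with $B$ becomes infected. Thus $G^\circ$ is infected outside $U^+$ if $t=1$, and outside $U^+\cup U^-$ if $t=2$.

Choose $u$ with $u_k=\ell_k$. The sets $U^\pm$ are connected, and each of their vertices has two infected neighbours outside $U^+\cup U^-$. If $c=1$, then $u$ has a neighbour in each of them, and we are done by~\ref{o:connected}.

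If $c=2$, then $t=1$. Let $h'$ be the other cycle direction, and let $U':=\{v\in L_{h'}:v_h=\ell_h,\ v_k=\ell_k\}$. We apply~\ref{o:connected} three times. The set $L_{h'}\setminus U'$ fills up, starting from the neighbour of $u$ with $v_h=0$. Then $U'$ fills up, starting from the neighbour of $u$ with $v_h=\ell_h$. Finally, $U^+$ fills up, starting from a vertex adjacent to $U'$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

We begin by recalling the polynomial argument of~\cite{HHQ}, since we need one fact about the case of equality: a percolating set of size exactly $w_r(G)/r$ is independent.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Label all edges of all factors by distinct real numbers. Each edge of $G$ inherits a label, and the edges at a vertex have distinct labels. Call a family of polynomials in $\tau$, indexed by the vertices of a graph, \emph{compatible} if the polynomials at the ends of each edge agree at its label. Let $W$ be the space of compatible families on $G$ with degrees less than $r$.

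For each vertex $y$ of a factor $G_i$, there is a compatible family $(q^{i,y}_x)_x$ on $G_i$, with degrees at most the weight of $y$, which is zero for $x<y$ and non-zero at $x=y$. For $y=0$, use the constant $1$. If $y$ is the seam, let $q_y^{i,y}$ be a quadratic vanishing at the labels of both edges at $y$. Otherwise, let $\gamma$ be the label of the edge from $y-1$ to $y$, use $\tau-\gamma$ for $y\leq x\leq\ell_i$, and interpolate linearly at the seam if there is one.

For $v\in V(G)$ and $0\leq j<r-\delta(v)$, the family $p_u:=\tau^j\prod_iq^{i,v_i}_{u_i}$ belongs to $W$. These families are linearly independent: given a non-trivial combination, evaluate it at a coordinatewise minimal $v$ that occurs. So $\dim W\geq w_r(G)$.

If a member of $W$ is zero at $r$ neighbours of $u$, then $p_u$ has $r$ roots and is zero too. So a member of $W$ is determined by its polynomials on any $r$-percolating set $A$, which gives $\dim W\leq r|A|$. An edge inside $A$ imposes a non-trivial linear condition on these polynomials, and then the inequality is strict.
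\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\ell:=n-2$ and $k:=n-1$. The numbers of vertices of $C_n^4$ with $\delta=0,1,2,3$ are $1$, $4\ell$, $6\ell^2+4$ and $4\ell^3+12\ell$. Hence
\[w_4(C_n^4)/4=\ell^3+3\ell^2+6\ell+3=k^3+3k-1=n^3-3n^2+6n-5,\]
which Lemma~\ref{lem:four} attains.

By \eqref{eq:w3}, we have $w_3(C_n^3)/3=k^2+1$. For $n\geq4$, take the set from Lemma~\ref{lem:swap}, delete its two antipodal corners, and add the three vertices from Lemma~\ref{lem:close}. The result has size $k^2+1$, and it percolates by Lemmas~\ref{lem:corner} and~\ref{lem:close}.

It remains to treat $C_3^3$. The vertices $100,010,001,111$ infect $\{0,1\}^3$, and adding $220$ and $002$ infects the rest by~\ref{o:connected}. So $m(C_3^3;3)\leq6$. Suppose that a set $A$ of size $5=w_3(C_3^3)/3$ percolates. Then $A$ is independent. It meets all nine coordinate planes, because a vertex has only two neighbours outside a plane through it. The first vertex to be infected has three neighbours in $A$, necessarily in different directions. So we may assume that $A=\{100,010,001,s,s'\}$. By independence, each of $s$ and $s'$ lies in $\{1,2\}^3$ or is a permutation of $220$.

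Suppose that $s=220$. Even if the plane $v_3=0$ were infected, the two vertices $001$ and $s'$ would have to $2$-percolate in the remaining graph $C_3\cp C_3\cp P_2$. But either they have no common neighbour, or they agree in some coordinate, and then so does every vertex that they infect.

So $s,s'\in\{1,2\}^3$, and each coordinate equals $2$ in at least one of them. Up to symmetry, there are three possibilities:
\begin{itemize}
\item $s=111$ and $s'=222$, in which case let $D:=\{0,1\}^3\cup\{222\}$;
\item $s=211$ and $s'\in\{122,222\}$, in which case let $D:=A\cup\{000,011\}$;
\item each of $s,s'$ has at least two coordinates equal to $2$, in which case let $D:=A\cup\{000\}$.
\end{itemize}
In each case $A\subseteq D$, and inspection shows that no vertex outside $D$ has three neighbours in $D$. This contradiction gives $m(C_3^3;3)=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
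Congruences are again modulo $3$. A three-dimensional torus whose cycles have length at least $20$ reduces, by Lemma~\ref{lem:three}, to a box with sides at least $7$. It is therefore optimal by Theorem~\ref{th:boxes}. For the main statement, we treat grids first, under a slightly weaker hypothesis.

\begin{casee}\label{c:grid}
$G$ is a grid of dimension $d\geq3$ with all parameters at least $180$.
\end{casee}

We remove the directions $h=d,d-1,\dots,4$ in turn. In round $h$, the current grid has dimension $h$. We make at most three reductions from Lemma~\ref{lem:moves}, each involving only directions in the window $\{\max\{1,h-4\},\dots,h\}$.

First, we arrange that some direction in the window has residue $0$. If none does, then three directions in the window have the same residue. For $h\geq5$, this is the pigeonhole principle. For $h=4$, the only alternative is that the residues are $1,1,2,2$, whereas $\sum_{i=1}^4\lambda_i\equiv8+3\sum_{i=1}^4\ell_i\equiv2$. Applying reduction~\ref{m:two} to three directions with equal residues makes one of them $0$.

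Second, if $\lambda_h\not\equiv0$, we apply reduction~\ref{m:one} with a direction $k$ of residue $0$, choosing $s\in\{10,11,12\}$ so that $\lambda_h$ becomes $0$. Third, we apply reduction~\ref{m:one} with $k=h$ and $s=\ell_h$. This turns the $h$th factor into a single vertex.

Apart from the reduction that removes it, a direction loses at most $12$ in each reduction. It lies in at most five windows, so it takes part in at most $14$ reductions before it is removed. The directions $1,2,3$ lie in at most four windows. So all remaining parameters are always at least $180-14\cdot12=12$, as Lemma~\ref{lem:moves} requires. We end with a three-dimensional box that is optimal by Theorem~\ref{th:boxes}. Hence $G$ is optimal.

\begin{casee}
$G$ is a torus of dimension $d\geq3$ with all parameters at least $228$.
\end{casee}

Apply Lemma~\ref{lem:three} to $\lfloor d/3\rfloor$ disjoint triples of directions. This reduces $G$ to a product $K$ of $c\in\{0,1,2\}$ cycles and at least three paths, with all parameters at least $216$. If $c=0$, then Case~\ref{c:grid} applies. Otherwise, let $t\in\{0,1,2\}$ be the residue of $w_3(K^\circ)$, and recall that $w_3(K)=w_3(K^\circ)+c$.

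If $t=0$ or $c=t=2$, then $\lceil w_3(K)/3\rceil=\lceil w_3(K^\circ)/3\rceil+1$. So $K$ is optimal by Case~\ref{c:grid} and Lemma~\ref{lem:last}(a).

We are left with $t\in\{1,2\}$ and $c+t\leq3$. Fix three path directions. If none has residue $-t$, then either one has residue $0$ or all three have residue $t$. In the first situation reduction~\ref{m:one}, with a suitable $s\in\{10,11,12\}$, gives one of them residue $-t$. In the second, reduction~\ref{m:two} does so. Neither changes $c$ or $t$. So we may assume that $K$ has a path direction $k$ with $\lambda_k\equiv-t$, and that all its parameters are at least $204$.

Let $K'$ be the grid given by Lemma~\ref{lem:last}(b). Its parameters are at least $183$ and $w_3(K')\equiv0$, so $m(K';3)=w_3(K')/3$ by Case~\ref{c:grid}. Therefore
\[m(K;3)\leq\frac{w_3(K^\circ)-t}{3}+1=\left\lceil\frac{w_3(K^\circ)+c}{3}\right\rceil=\left\lceil\frac{w_3(K)}{3}\right\rceil.\]
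Thus $K$ is optimal, and so is $G$.
\end{proof}

\section{Conclusion}

The splitting operation of Section~\ref{sec:four} gives each removed vertex exactly four infected neighbours, so it does not extend directly to larger thresholds. This leaves the following part of the question of Przykucki and Shelton.

\begin{ques}
Is $m(C_n^d;d)=\lceil w_d(C_n^d)/d\rceil$ for every $d\geq5$ and all sufficiently large $n$?
\end{ques}

We expect that the constant $230$ in Theorem~\ref{th:all} is far from best possible. The torus $C_3^3$ shows that it cannot be lowered to $3$, and it would be interesting to know whether $4$ suffices.

\end{document}
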